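\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\title[The boundedness theorem for metric Scott rank]{A short proof of the boundedness theorem for metric Scott rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, 03C75; Secondary 03C66}
\keywords{metric structures, Scott rank, Borel equivalence relations, well-founded trees, Baire category}

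\begin{document}

\begin{abstract}
Ben Yaacov, Doucha, Nies, and Tsankov proved that isomorphism on an invariant Borel class of separable metric structures is Borel if and only if the Scott ranks in the class have a countable bound. We give a short proof of this theorem that needs no infinitary formulas. The López-Escobar and omitting types theorems are replaced by the classical boundedness theorem for well-founded trees and a Baire category argument for the group of finitely supported permutations of $\N$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Scott's analysis \cite{Sco} approximates isomorphism of countable structures by a transfinite sequence of Borel equivalence relations. It attaches to each structure an ordinal, the \emph{Scott rank}, at which the approximation stops improving. This ordinal detects Borelness: isomorphism on an invariant Borel class is Borel precisely when the ranks in the class have a countable bound. See Becker--Kechris \cite[\S7.1]{BK} or Gao \cite[Theorem~12.2.4]{Gao}.

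Ben Yaacov, Doucha, Nies, and Tsankov \cite{BDNT} extended the analysis to separable metric structures. The equivalence relations become pseudo-distances $r_\alpha$ between tuples. These depend on a parameter $\Omega$, called a weak modulus, and they approximate isomorphism when $\Omega$ is \emph{universal}. Our purpose is to give a simpler proof of the principal descriptive set theoretic result of that paper.

\begin{theorem}[{\cite[Theorems 1.3 and 7.6]{BDNT}}]
\label{th:intro}
Let $L$ be a countable signature, $\Omega$ a universal weak modulus for $L$, and $X$ an isomorphism-invariant Borel set of separable $L$-structures. Isomorphism on $X$ is Borel if and only if the $\Omega$-Scott ranks of the members of $X$ are bounded by a countable ordinal.
\end{theorem}

The difficulty lies in bounding the ranks: the hypothesis is about whole structures, while the conclusion is about tuples. The original proof first uses Vaught transforms to obtain a López-Escobar theorem with control of the quantifier rank. It then constructs a metric on infinitary type spaces, applies Eagle's omitting types theorem \cite{Eag} to show that the structures are atomic, and proves that atomic structures are homogeneous and have small rank. Hallbäck, Malicki, and Tsankov \cite{HMT} later streamlined the theory of types and shortened the proof of the omitting types theorem.

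We dispense with all of these steps and work with the \emph{orbit distance} $\rho$, which measures how close an isomorphism can bring one tuple to another. There are two ingredients.
\begin{enumerate}
\item Any analytic family of inequalities $\rho > t$ is detected by a single $r_\alpha$ with $\alpha$ countable (Proposition~\ref{p:bound}).
\item If a single $r_\alpha$ determines the members of $X$ up to isomorphism, then the orbit distance between two tuples of a structure in $X$ is a Borel function of the structure (Proposition~\ref{p:Borel}).
\end{enumerate}
To bound the ranks, we apply (i) to pairs of non-isomorphic structures, then (ii), and then (i) again, this time to tuples. Beyond the basic theory of Polish spaces, we use two textbook results:
\begin{itemize}
\item Analytic sets have the Baire property. In particular, a non-meagre analytic subset of a Polish space is comeagre in some non-empty open set \cite[21.6, 8.26]{Kec}.
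\item The ranks of the members of an analytic set of well-founded trees on a countable set are bounded below $\omega_1$ \cite[31.2]{Kec}.
\end{itemize}
The original proof does give something that ours does not, namely a formula for the bound in terms of the Borel class of the isomorphism relation. That estimate is not part of the theorem, and we do not recover it.

Several of the ideas are borrowed. Section~\ref{sec:prelim}, Lemma~\ref{l:sequences}, and the implication from bounded rank to Borelness follow \cite{BDNT}; we prove them again so as to be self-contained. Bounding the ranks of trees of partial isomorphisms is a standard technique for countable structures (see Marker \cite{Mar}). Passing from Borelness of isomorphism to Borelness of the orbits of tuples is the strategy of \cite[\S7.1]{BK}. Lupini \cite{Lup} carried that step over to Polish groupoids, and Drucker \cite{Dru} proved the analogue of Theorem~\ref{th:intro} for the Hjorth rank of a Polish group action. The topology in Section~\ref{sec:category} is a variant of the fragment topologies of \cite{HMT}, and Lemma~\ref{l:Effros} adapts the opening step of the usual proof of Effros's theorem \cite{Eff}. For other work on metric Scott ranks, see Chan--Chen \cite{CC} and Bejarano \cite{Bej}.

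What we add is the direct proof of (ii). Isomorphism of codes for metric structures does not come with a group action that generates it. However, the countable group of finitely supported permutations does act on the codes, and this turns out to be enough. It leads to an explicit Borel description \eqref{eq:formula} of the orbit distance.

\section{Metric structures and their Scott ranks}
\label{sec:prelim}

\subsection{Universal moduli}

Our conventions are those of \cite{BDNT}. A \emph{modulus} is a continuous, non-decreasing, subadditive function $\Delta \colon [0,\infty)^n \to [0,\infty)$ with $\Delta(0) = 0$. A function \emph{respects} $\Delta$ if its value moves by at most $\Delta(\bar s)$ when its arguments move by $s_0, \dots, s_{n-1}$.

Fix a countable signature $L$. Every symbol has a modulus, and every predicate symbol takes values in a prescribed compact interval. This includes the distance $d$, whose modulus is $s_0 + s_1$. A \emph{structure} is a non-empty, separable, complete metric space in which the symbols are interpreted accordingly. A \emph{basic formula} $\phi$ is a continuous function of finitely many atomic formulas. Composing the moduli of its constituents gives a modulus $\Delta_\phi$ that all its interpretations respect.

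A \emph{weak modulus} is a function $\Omega \colon [0,\infty)^\N \to [0,\infty]$ that vanishes at $0$ and is non-decreasing, subadditive, lower semicontinuous, and continuous in each argument. We apply it to finite sequences by padding them with zeros. By subadditivity and continuity at $0$ in each argument, its restriction $\Omega|_n$ to sequences of length $n$ is a modulus. Thus
\[
d^\Omega(\bar a, \bar b) = \Omega\big(d(a_0,b_0), \dots, d(a_{n-1},b_{n-1})\big)
\]
is a continuous pseudo-distance on the $n$-tuples of any structure. A basic formula $\phi(x_0, \dots, x_{n-1})$ with $\Delta_\phi \leq \Omega|_n$ is a \emph{basic $n$-ary $\Omega$-formula}.

Write $0^l$ for a block of $l$ zeros. We fix a weak modulus $\Omega$ that is \emph{universal} for $L$, which means the following:
\begin{enumerate}[label=(\alph*)]
\item for each atomic $\phi$, there is $l$ such that $\Delta_\phi(\bar s) \leq \Omega(0^l \bar s)$ for all $\bar s$;
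\item for all $k$ and $K > 0$, there is $l$ such that $K\Omega(\bar s) \leq \Omega(0^l \bar s)$ for all $\bar s$ of length $k$;
\item $\Omega(\bar s) + \Omega(\bar t) \leq \Omega(\bar s \bar t)$ for all finite sequences $\bar s, \bar t$;
\item inserting zeros into a sequence does not decrease $\Omega$.
\end{enumerate}
Only two consequences will be used.
\begin{enumerate}[label=(U\arabic*)]
\item \label{U1} If $\phi$ is atomic and $K > 0$, then $K\phi(x_{i_0}, \dots, x_{i_{k-1}})$ is a basic $\Omega$-formula whenever $i_0 < \dots < i_{k-1}$ and $i_0$ is large enough.
\item \label{U2} If $n \leq i_0 < \dots < i_{n-1}$, then $d^\Omega\big((x_0, \dots, x_{n-1}), (x_{i_0}, \dots, x_{i_{n-1}})\big)$ is a basic $\Omega$-formula.
\end{enumerate}
The first follows from (a), (b), and (d). The modulus of the second formula is at most $\Omega(\bar s + \bar t) \leq \Omega(\bar s) + \Omega(\bar t)$, where $\bar s$ and $\bar t$ correspond to the two blocks of variables, so (c) and (d) apply.

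\subsection{The pseudo-distances}

Let $\bar a \in A^n$ and $\bar b \in B^n$. Put
\[
r_0(A\bar a, B\bar b) = \sup_\phi |\phi^A(\bar a) - \phi^B(\bar b)|,
\]
the supremum being over the basic $n$-ary $\Omega$-formulas. These are also basic $(n+1)$-ary $\Omega$-formulas, so $r_0$ does not decrease when the tuples are extended. The remaining $r_\alpha$, with values in $[0,\infty]$, are given by the recursion
\begin{equation}
\label{eq:rec}
\begin{aligned}
r_\alpha(A\bar a c, B\bar b) &= \inf_{e \in B} r_\alpha(A\bar a c, B\bar b e), \\
r_\alpha(A\bar a, B\bar b e) &= \inf_{c \in A} r_\alpha(A\bar a c, B\bar b e), \\
r_{\alpha+1}(A\bar a, B\bar b) &= \sup_{c \in A} r_\alpha(A\bar a c, B\bar b) \vee \sup_{e \in B} r_\alpha(A\bar a, B\bar b e), \\
r_\lambda(A\bar a, B\bar b) &= \sup_{\alpha < \lambda} r_\alpha(A\bar a, B\bar b) \qquad (\lambda \text{ a limit}).
\end{aligned}
\end{equation}
This is \cite[Definition~3.1]{BDNT}, except that the first two lines give names to the intermediate infima by allowing lengths that differ by one. Unless we say otherwise, the two tuples have the same length. Empty tuples are omitted from the notation.

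If $r_\alpha = r_{\alpha+1}$ on all pairs of tuples from $A$ and $B$, then \eqref{eq:rec} gives $r_\alpha = r_\beta$ on these pairs for all $\beta \geq \alpha$. The \emph{Scott rank} of $A$ is the least $\alpha$ for which this happens with $B = A$.

\begin{lemma}
\label{l:basic}
Each $r_\alpha$ is an isomorphism-invariant pseudo-distance satisfying $r_\alpha(A\bar a, A\bar a') \leq d^\Omega(\bar a, \bar a')$, and $r_\alpha \leq r_\beta$ for $\alpha \leq \beta$. Moreover, $r_\alpha(A\bar a, B\bar b)$ is continuous in $(\bar a, \bar b)$, also for lengths that differ by one.
\end{lemma}

\begin{proof}
Symmetry and invariance are clear. The triangle inequality and the bound by $d^\Omega$ hold for $r_0$ and pass to limits. At a successor step, the former is obtained by choosing two approximate minimizers in succession, and the latter by taking $e = c$. Together, they show that changing the tuples changes $r_\alpha$ by at most the sum of the two $d^\Omega$-displacements. This estimate survives the infima in \eqref{eq:rec}, which gives continuity.

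As $r_0$ does not decrease under extension, $r_0 \leq r_1$. The passage from $r_\alpha$ to $r_{\alpha+1}$ is monotone, so $r_\alpha \leq r_{\alpha+1}$ for all $\alpha$, by induction.
\end{proof}

\subsection{Codes}

A sequence $a \in A^\N$ is \emph{tail-dense} if every point of $A$ is the limit of a subsequence. For a function symbol $F$, let $D_F(\bar x, y) = d(F(\bar x), y)$; this has modulus $\Delta_F(\bar s) + t$. The \emph{code} of $A$ with respect to a tail-dense sequence $a$ lists the values of $d$, the other predicates, and the $D_F$ on all tuples of terms of $a$.

Let $\cM$ be the set of all codes, a subset of a countable power of $\mathbf{R}$. We identify a code with the structure that it describes, whose distinguished sequence is denoted by $0, 1, 2, \dots$. From now on, $\bar u$ and $\bar v$ are tuples of natural numbers. We write $[A]$ for the isomorphism class of $A$ in $\cM$.

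The space $\cM$ is Polish because it is defined by $G_\delta$ conditions: $d$ is a pseudo-distance in which every tail of $\N$ is dense, the moduli and bounds are respected, and
\[
d(y, y') \leq D_F(\bar x, y) + D_F(\bar x, y'), \qquad \inf_y D_F(\bar x, y) = 0.
\]
The last two conditions let us recover $F(\bar x)$ as the limit of any sequence along which $D_F(\bar x, \cdot)$ tends to $0$.

By density and continuity, for $A, B \in \cM$ we may let $c$ and $e$ in \eqref{eq:rec} range over $\N$.

\begin{lemma}
\label{l:measurable}
As a function of $(A, B) \in \cM^2$, $r_0(A\bar u, B\bar v)$ is lower semicontinuous for $\bar u, \bar v$ of equal length. For $\alpha < \omega_1$, $r_\alpha(A\bar u, B\bar v)$ is Borel, also for lengths that differ by one.
\end{lemma}

\begin{proof}
The second statement follows from the first by \eqref{eq:rec}. For the first, it suffices to show that $A \mapsto \phi^A(\bar u)$ is continuous for atomic $\phi$. Let $P$ be a predicate or some $D_F$, with modulus $\Delta$, and let $c_j$ be the values in $A$ of some terms at $\bar u$. Then
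\[
P(\bar c) = \inf_{\bar v} \big[P(\bar v) + \Delta\big((d(c_j, v_j))_j\big)\big] = \sup_{\bar v} \big[P(\bar v) - \Delta\big((d(c_j, v_j))_j\big)\big].
\]
So if each $d(c_j, v)$, $v \in \N$, is continuous in $A$, then $P(\bar c)$ is both upper and lower semicontinuous in $A$. Taking $P = D_F$ and inducting on terms shows that this hypothesis always holds.
\end{proof}

\section{The orbit distance and well-founded trees}
\label{sec:trees}

The \emph{orbit distance} between two tuples is
\[
\rho(A\bar a, B\bar b) = \inf \{ d^\Omega(g\bar a, \bar b) : g \colon A \to B \text{ an isomorphism} \},
\]
with $\inf \emptyset = \infty$. Lemma~\ref{l:basic} gives $r_\alpha \leq \rho$ for all $\alpha$. In this section, we prove a uniform converse. The first lemma is the only place where universality of $\Omega$ is needed.

\begin{lemma}
\label{l:sequences}
Let $a \in A^\N$ and $b \in B^\N$ be tail-dense, and suppose that $r_0(Aa|_m, Bb|_m) \leq t < \infty$ for all $m$. Then $\rho(Aa|_n, Bb|_n) \leq t$ for all $n$.
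\end{lemma}

\begin{proof}
By \ref{U1}, for every atomic $\phi$,
\begin{equation}
\label{eq:limit}
\phi^A(a_{i_0}, \dots, a_{i_{k-1}}) - \phi^B(b_{i_0}, \dots, b_{i_{k-1}}) \to 0
\end{equation}
as $i_0 < \dots < i_{k-1}$ tend to infinity. Let $G \subseteq A \times B$ be the set of limits of subsequences of $(a_i, b_i)_i$. By \eqref{eq:limit} for $d$, a subsequence of $a$ is Cauchy exactly when the corresponding subsequence of $b$ is, so $G$ projects onto both $A$ and $B$. By \eqref{eq:limit} again, tuples matched by $G$ give the same value to every atomic formula. Hence $G$ is the graph of an isomorphism $g$.

For $n \leq i_0 < \dots < i_{n-1}$, \ref{U2} gives
\[
d^\Omega\big(b|_n, (b_{i_0}, \dots, b_{i_{n-1}})\big) \leq d^\Omega\big(a|_n, (a_{i_0}, \dots, a_{i_{n-1}})\big) + t.
\]
Let the indices tend to infinity so that $a_{i_j} \to a_j$ for each $j < n$. Then $b_{i_j} \to g a_j$, and we obtain $d^\Omega(b|_n, ga|_n) \leq t$.
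\end{proof}

\begin{prop}
\label{p:bound}
Let $S$ be an analytic set of quintuples $(A, B, \bar u, \bar v, t)$, where $A, B \in \cM$, $|\bar u| = |\bar v|$, and $t$ is a positive rational. If $\rho(A\bar u, B\bar v) > t$ throughout $S$, then there is $\alpha < \omega_1$ such that $r_\alpha(A\bar u, B\bar v) \geq t$ throughout $S$.
\end{prop}

\begin{proof}
Fix $\nu \colon \N \to \N$ taking every value infinitely often. Call a pair $(\bar p, \bar q)$ of finite sequences of natural numbers of the same length \emph{fair} if $p_{2j} = \nu(j)$ and $q_{2j+1} = \nu(j)$ whenever these entries exist. To a quintuple in $S$, associate the tree
\[
T = \{ (\bar p, \bar q) \text{ fair} : r_0(A\bar u\bar p, B\bar v\bar q) < t \}
\]
on $\N \times \N$. By Lemma~\ref{l:measurable}, $T$ is a Borel function of the quintuple. An infinite branch would extend $\bar u$ and $\bar v$ to tail-dense sequences, and Lemma~\ref{l:sequences} would give $\rho(A\bar u, B\bar v) \leq t$. So these trees form an analytic set of well-founded trees. Choose $\alpha < \omega_1$ greater than all their ranks.

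A fair pair with $r_\beta(A\bar u\bar p, B\bar v\bar q) < t$ belongs to $T$ and has rank at least $\beta$ in $T$. This is proved by induction on $\beta$. Only the successor step needs comment: if $r_{\beta+1} < t$, fairness prescribes the next entry on one side, and \eqref{eq:rec} supplies an entry on the other side for which $r_\beta < t$. Applying this to the empty pair, we see that $r_\alpha(A\bar u, B\bar v) < t$ is impossible.
\end{proof}

\section{A Baire category argument}
\label{sec:category}

In this section, we give a criterion for the orbit distance to be Borel. We begin with a general lemma.

\begin{lemma}
\label{l:Effros}
Let a countable group $\Gamma$ act by homeomorphisms on Polish spaces $Y$ and $Z$, with all orbits in $Y$ dense. Let $\pi \colon Y \to Z$ be a continuous, equivariant surjection. Then for every non-empty open $U \subseteq Y$, there is a non-empty open $W \subseteq Z$ such that
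\[
\pi^{-1}(W) \subseteq \overline{\pi^{-1}(\pi(U))}.
\]
\end{lemma}

\begin{proof}
If $V \subseteq Y$ is non-empty and open, its translates cover $Y$. Hence countably many translates of $\pi(V)$ cover $Z$, and $\pi(V)$ is non-meagre. In particular, the analytic set $\pi(U)$ is comeagre in some non-empty open $W$. If now $V \subseteq \pi^{-1}(W)$ is non-empty and open, then $\pi(V)$ is a non-meagre subset of $W$, so it meets $\pi(U)$.
\end{proof}

\begin{prop}
\label{p:Borel}
Let $X \subseteq \cM$ be Borel and $\alpha < \omega_1$. Suppose that for $A \in X$ and $B \in \cM$, $r_\alpha(A, B) = 0$ implies $A \cong B$. Then for all $\bar u, \bar v \in \N^n$, the function $A \mapsto \rho(A\bar u, A\bar v)$ is Borel on $X$.
\end{prop}

\begin{proof}
We first put a Polish topology on $[A]$ for each $A \in X$. Let $I$ be the countable set of triples $(\beta, \bar p, \bar q)$, where $\beta \leq \alpha$ and $\bar p, \bar q$ are tuples of natural numbers whose lengths differ by at most one. Define
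\[
R_A \colon \cM \to [0,\infty]^I, \qquad R_A(B)(\beta, \bar p, \bar q) = r_\beta(A\bar p, B\bar q),
\]
and let $\tau_A$ be the topology on $\cM$ obtained by identifying it with the graph of $R_A$.

A point $(B, z)$ lies on this graph exactly when $z(0, \bar p, \bar q) = r_0(A\bar p, B\bar q)$ for all $\bar p, \bar q$ of equal length, and the coordinates of $z$ satisfy the recursion \eqref{eq:rec} with $c, e \in \N$. Each of these countably many equations has the form $f = f'$, with $f$ continuous and $f'$ semicontinuous in $(B, z)$. Such an equation defines a $G_\delta$ set: if, say, $f'$ is lower semicontinuous, then $\{f < f'\}$ is open and $\{f' < f\} = \bigcup_{s \in \Q} \{f' \leq s < f\}$ is $F_\sigma$. Thus $\tau_A$ is Polish. By hypothesis, $[A] = \{B : r_\alpha(A, B) = 0\}$, which is $\tau_A$-closed. Hence $Z = ([A], \tau_A)$ is Polish as well.

Next we set up Lemma~\ref{l:Effros}. Let $Y$ be the set of tail-dense sequences in $A$, a $G_\delta$ subset of $A^\N$, and let $\pi(a)$ be the code of $A$ with respect to $a$. Then $\pi$ maps $Y$ onto $Z$, and its fibres are the orbits of $\Aut(A)$ acting coordinatewise. It is continuous by Lemma~\ref{l:basic}, since
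\[
r_\beta(A\bar p, \pi(a)\bar q) = r_\beta(A\bar p, Aa_{q_0}a_{q_1}\dots).
\]
Let $\Gamma$ be the group of finitely supported permutations of $\N$. It acts on $Y$ by $(a\gamma)_i = a_{\gamma(i)}$, and all orbits are dense because the sequences are tail-dense. It acts on $\cM$ by letting $B\gamma$ be the code of $B$ with respect to $(\gamma(i))_i$. This action preserves $[A]$ and permutes the functions that generate $\tau_A$, so it is by homeomorphisms of $Z$. Clearly $\pi(a\gamma) = \pi(a)\gamma$.

Now fix a countable base $(G_k)$ of $\cM \times [0,\infty]^I$, independently of $A$. The sets $W_k^A = \{B : (B, R_A(B)) \in G_k\}$ form a base of $\tau_A$. Their preimages $O_k = \pi^{-1}(W_k^A)$ are open and $\Aut(A)$-invariant. Put
\[
h_k(A, \bar u) = \inf \{ d^\Omega(\bar u, a|_n) : a \in O_k \} \in [0, \infty].
\]
The $\Gamma$-orbit of the distinguished sequence of $A$ is dense in $Y$, so
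\[
h_k(A, \bar u) = \inf \big\{ d^\Omega\big(\bar u, (\gamma(i))_{i<n}\big) : \gamma \in \Gamma,\ (A\gamma, R_A(A\gamma)) \in G_k \big\},
\]
with distances computed in $A$. By Lemma~\ref{l:measurable}, this is a Borel function of $A$. It therefore suffices to prove that for all $t \geq 0$,
\begin{equation}
\label{eq:formula}
\rho(A\bar u, A\bar v) > t \iff \exists k \ \ h_k(A, \bar v) > h_k(A, \bar u) + t.
\end{equation}

Write $\rho$ for $\rho(A\bar u, A\bar v)$. Invariance of $O_k$ and the triangle inequality give $h_k(A, \bar v) \leq h_k(A, \bar u) + \rho$, which proves the implication from right to left.

For the converse, choose $\eps > 0$ with $\rho > t + 2\eps$, and consider the non-empty open set
\[
U = \{ a \in Y : d^\Omega(\bar u, a|_n) < \eps \}.
\]
By Lemma~\ref{l:Effros}, there is $k$ with $\emptyset \neq O_k \subseteq \overline{\Aut(A) \cdot U}$. Being open, $O_k$ meets $\Aut(A) \cdot U$, and being invariant, it meets $U$. Thus $h_k(A, \bar u) < \eps$. On the other hand, $d^\Omega(\bar v, a|_n) \geq \rho - \eps$ for all $a \in \Aut(A) \cdot U$, and hence for all $a$ in its closure. Therefore
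\[
h_k(A, \bar v) \geq \rho - \eps > t + \eps > h_k(A, \bar u) + t. \qedhere
\]
\end{proof}

\section{Borel isomorphism relations}
\label{sec:main}

We can now prove Theorem~\ref{th:intro}. The argument yields two further equivalent conditions.

\begin{theorem}
\label{th:main}
For an isomorphism-invariant Borel set $X \subseteq \cM$, the following are equivalent:
\begin{enumerate}
\item isomorphism on $X$ is Borel;
\item there is $\alpha < \omega_1$ such that for $A \in X$ and $B \in \cM$, $r_\alpha(A, B) = 0$ implies $A \cong B$;
\item for all $\bar u, \bar v$ of equal length, $A \mapsto \rho(A\bar u, A\bar v)$ is Borel on $X$;
\item the Scott ranks of the members of $X$ are bounded by a countable ordinal.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). As $X$ is invariant, the set $\{(A, B) \in X \times \cM : A \not\cong B\}$ is Borel, and $\rho(A, B) = \infty$ on it. Apply Proposition~\ref{p:bound} with empty tuples and $t = 1$.

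(ii) $\Rightarrow$ (iii). This is Proposition~\ref{p:Borel}.

(iii) $\Rightarrow$ (iv). Apply Proposition~\ref{p:bound} to the Borel set
\[
\{ (A, A, \bar u, \bar v, t) : A \in X,\ t \in \Q,\ 0 < t < \rho(A\bar u, A\bar v) \}.
\]
We obtain $\beta < \omega_1$ such that in every $A \in X$, we have $\rho \leq r_\beta \leq r_{\beta+1} \leq \rho$ on tuples from $\N$. By continuity, $r_\beta = r_{\beta+1}$ on all tuples from $A$. So $A$ has Scott rank at most $\beta$.

(iv) $\Rightarrow$ (i). Let $\alpha < \omega_1$ bound the ranks. By Lemma~\ref{l:measurable}, it suffices to show that for $A, B \in X$, we have $A \cong B$ if and only if $r_{\alpha+\omega}(A, B) = 0$. One direction is clear, so suppose that $r_{\alpha+\omega}(A, B) = 0$.

Let $\bar a \in A^n$, $\bar b \in B^n$, and $\eps > 0$. Since $r_{\alpha+1+n}(A, B) = 0$, $n$ applications of \eqref{eq:rec} give $\bar a' \in A^n$ with $r_{\alpha+1}(A\bar a', B\bar b) < \eps$. Then
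\[
r_{\alpha+1}(A\bar a, B\bar b) \leq r_{\alpha+1}(A\bar a, A\bar a') + \eps = r_\alpha(A\bar a, A\bar a') + \eps \leq r_\alpha(A\bar a, B\bar b) + 2\eps.
\]
Thus $r_\alpha = r_{\alpha+1}$ on all pairs of tuples from $A$ and $B$, and consequently $r_\beta(A, B) = 0$ for every $\beta$. If $A$ and $B$ were not isomorphic, this would contradict Proposition~\ref{p:bound} for the single quintuple $(A, B, \emptyset, \emptyset, 1)$.
\end{proof}

\begin{remark}
The proofs of the last two implications also recover the basic facts about a single structure $A \in \cM$. The argument for (iii) $\Rightarrow$ (iv) applies to the set $\{A\}$ and shows that the Scott rank $\alpha$ of $A$ is countable. The argument for (iv) $\Rightarrow$ (i) uses only the rank of $A$, so $[A] = \{B \in \cM : r_{\alpha+\omega}(A, B) = 0\}$. In particular, every isomorphism class is Borel.
\end{remark}

\end{document}
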